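# A short proof of the Hua–Lin theorem on Bakry–Émery curvature and stochastic completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua and Lin proved that, on a complete locally finite graph whose vertex measure is bounded below, CD(K,∞) is equivalent to the gradient bound for the heat semigroup and implies stochastic completeness. We give a one-page proof that uses only the elementary parabolic maximum principle and textbook properties of the semigroup. We also show that the completeness hypothesis is redundant. As a consequence, a connected locally finite graph whose measure is bounded below and which satisfies CD(K,∞) with K > 0 is finite. This answers a question of Keller and Münch.

## 1. Introduction

### Setting

A *graph* consists of a countable set $V$, a measure $m:V\to(0,\infty)$ and symmetric weights $\mu_{xy}\ge0$. Its edges are the pairs with $\mu_{xy}>0$, and loops are allowed. All graphs are connected and locally finite. For $f,g:V\to\mathbb R$ put

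$$\Delta f(x)=\frac1{m(x)}\sum_y\mu_{xy}\bigl(f(y)-f(x)\bigr),\qquad \operatorname{Deg}(x)=\frac1{m(x)}\sum_y\mu_{xy},$$

$$\Gamma(f,g)(x)=\frac1{2m(x)}\sum_y\mu_{xy}\bigl(f(y)-f(x)\bigr)\bigl(g(y)-g(x)\bigr).$$

These sums are finite, but $\operatorname{Deg}$ may be unbounded. Write $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f)$. For $K\in\mathbb R$, the condition $\mathrm{CD}(K,\infty)$ means that $\Gamma_2(f)\ge K\Gamma(f)$ for every $f:V\to\mathbb R$.

Let $C_c$ denote the finitely supported functions, and let $\ell^p=\ell^p(V,m)$. Put $Q(f,g)=\sum_x\Gamma(f,g)(x)m(x)$ and $Q(f)=Q(f,f)$. The form domain $D(Q)$ is the completion of $C_c$ in the norm $(\|f\|_2^2+Q(f))^{1/2}$. Let $L\le0$ be the self-adjoint generator of this form, and let $P_t=e^{tL}$. The graph is called

- *stochastically complete* if $P_t\mathbf 1=\mathbf 1$ for all $t>0$;
- *complete* if there is a nondecreasing sequence $\eta_k\in C_c$ with $\eta_k\to\mathbf 1$ pointwise and $\Gamma(\eta_k)\le1/k$.

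### Results

**Theorem 1.** *Suppose that $\inf m>0$, and let $K\in\mathbb R$. The following are equivalent.*

- **(a)** *$\mathrm{CD}(K,\infty)$ holds.*
- **(b)** *$\Gamma(P_tf)\le e^{-2Kt}P_t\Gamma(f)$ for all $f\in C_c$ and $t\ge0$.*
- **(c)** *$\Gamma(P_tf)\le e^{-2Kt}P_t\Gamma(f)$ for all $f\in D(Q)$ and $t\ge0$.*

**Theorem 2.** *If $\inf m>0$ and $\mathrm{CD}(K,\infty)$ holds for some $K\in\mathbb R$, then the graph is stochastically complete.*

Hua and Lin proved both theorems under the additional hypothesis that the graph is complete [HL, Theorems 1.1, 1.2 and 4.1].

### Previous proofs

The passage from curvature to gradient bounds goes back to Bakry and Émery [BE]. For finite graphs it is due to Liu and Peyerimhoff [LP], and for bounded Laplacians to Lin and Liu [LL]. For unbounded Laplacians, all the proofs we know differentiate the infinite sum

$$s\longmapsto\sum_x\Gamma(P_{t-s}f)(x)\,P_s\zeta(x)\,m(x)$$

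and then integrate by parts. Most of the work lies in justifying these two operations.

Hua and Lin use a cutoff density lemma, a Caccioppoli inequality, energy estimates, summable majorants that are uniform in time, and the regularity theorem $\Gamma(P_tf)\in D(Q)$ [HL, 2.5, 3.4–3.7, 4.4–4.6]. Gong and Lin [GL] extend the result to $\mathrm{CD}(K,n)$ using the lemmas of [HL].

Keller and Münch [KM] give a shorter version of this argument under the hypothesis $\mu_{xy}\le Cm(x)m(y)$. It still needs the majorants and an extended Green formula. As they point out, their hypothesis is independent of Hua and Lin's, so their theorem does not contain that of [HL].

### What is new

**1. A simpler proof.** Section 3 proves the theorems of [HL] in full, with none of the steps listed above. The idea is that $\Gamma(P_tf)$ is summable, because $P_tf$ has finite energy. When $\inf m>0$ it therefore vanishes at infinity, so the maximum principle applies as it does on a finite graph. This gives (c) directly, without approximation and without completeness.

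The maximum principle itself is classical; see [D] for graphs, and [M, Theorem 2.1] for a gradient estimate on finite graphs proved by a maximum argument. Hua and Lin also record the subsolution inequality and the embeddings of $\ell^p$ spaces that we use, but they use them as input to the Caccioppoli inequality. We prove all three ingredients below.

**2. A stronger result.** Hua and Münch [HM, Introduction] asked whether completeness and $\inf m>0$ are needed for stochastic completeness, and they treated linear graphs with $m\equiv1$. Section 4 removes completeness for all graphs. We make no claim about removing $\inf m>0$ from Theorems 1 and 2.

Section 5 deduces that completeness follows from the other hypotheses, and that $K>0$ forces $V$ to be finite. Sections 4 and 5 are not needed for the theorems of [HL].

## 2. Standard facts about the semigroup

The following facts hold on every graph, with no assumption on curvature, completeness or the measure; see [KL, KLW]. The first two follow from the spectral theorem, since $C_c\subset D(L)$ and $L=\Delta$ on $D(L)$.

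**(H1)** For $f\in\ell^2$, the map $t\mapsto P_tf$ is continuous from $[0,\infty)$ to $\ell^2$, and $\partial_tP_tf=\Delta P_tf$ for $t>0$. For $f\in C_c$ the equation also holds at $t=0$.

**(H2)** For $f\in D(Q)$, the same map is continuous from $[0,\infty)$ to $D(Q)$. Indeed, $Q(P_tf-P_sf)=\|(P_t-P_s)(-L)^{1/2}f\|_2^2$.

**(H3)** We have $P_tf(x)=\sum_yp_t(x,y)f(y)m(y)$, where $p_t\ge0$ and $\sum_yp_t(x,y)m(y)\le1$. This formula defines $P_tf$ for bounded or nonnegative $f$. By dominated convergence, $P_t$ preserves uniformly bounded pointwise convergence.

## 3. Proof of the Hua–Lin theorems

Let $c_0$ be the space of functions $g$ on $V$ such that $\{|g|\ge\varepsilon\}$ is finite for every $\varepsilon>0$, with the supremum norm.

**Lemma 3 (maximum principle).** *Let $t\mapsto w_t$ be continuous from $[0,\infty)$ to $c_0$, with $w_0=0$. Suppose that for all $x\in V$ and $t>0$ the derivative $\partial_tw_t(x)$ exists and is at most $\Delta w_t(x)$. Then $w_t\le0$ for all $t$.*

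*Proof.* Otherwise $\sup w_T>\varepsilon T$ for some $T,\varepsilon>0$. The continuous function $t\mapsto\sup w_t-\varepsilon t$ then attains a positive maximum over $[0,T]$, at some time $s>0$. Since $w_s\in c_0$ and $\sup w_s>0$, this supremum is attained at a vertex $x$. Hence $\Delta w_s(x)\le0$.

On the other hand, $w_t(x)-\varepsilon t\le w_s(x)-\varepsilon s$ for $0\le t\le s$. So $\partial_tw_t(x)|_{t=s}\ge\varepsilon$, a contradiction. ∎

**Proof of Theorem 1.** For $f\in D(Q)$ put

$$u_t=P_tf,\qquad w_t=e^{2Kt}\Gamma(u_t)-P_t\Gamma(f).$$

Then $w_0=0$, and the gradient bound for $f$ says that $w_t\le0$.

With $\delta=\inf m$ we have $\delta\|g\|_\infty\le\delta^{1/2}\|g\|_2\le\|g\|_1$. This gives continuous inclusions $\ell^1\subset\ell^2\subset c_0$. In particular $\Gamma(f)\in\ell^1\subset\ell^2$, so (H1) applies to both $f$ and $\Gamma(f)$. Since $\Gamma(u_t)(x)$ is a finite sum, $\partial_t\Gamma(u_t)=2\Gamma(u_t,\Delta u_t)$. Therefore, for $t>0$,

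$$\Delta w_t-\partial_tw_t=2e^{2Kt}\bigl(\Gamma_2(u_t)-K\Gamma(u_t)\bigr).\tag{1}$$

*(a) ⇒ (c).* The map $\Gamma:D(Q)\to\ell^1$ is continuous, because Cauchy–Schwarz gives

$$\|\Gamma(g)-\Gamma(h)\|_1=\|\Gamma(g-h,g+h)\|_1\le Q(g-h)^{1/2}\,Q(g+h)^{1/2}.$$

So $t\mapsto\Gamma(u_t)$ is continuous in $\ell^1$ by (H2), while $t\mapsto P_t\Gamma(f)$ is continuous in $\ell^2$ by (H1). Hence $t\mapsto w_t$ is continuous in $c_0$. By (a), the right side of (1) is nonnegative, and Lemma 3 gives $w_t\le0$.

*(c) ⇒ (b).* This holds because $C_c\subset D(Q)$.

*(b) ⇒ (a).* If $f\in C_c$, then $\Gamma(f)\in C_c$, so (1) also holds at $t=0$. Since $w_0=0$ and $w_t\le0$, its left side is nonnegative there. Thus $\Gamma_2(f)\ge K\Gamma(f)$. At a given vertex this inequality involves only finitely many values of $f$, so it holds for every $f:V\to\mathbb R$. ∎

**Proof of Theorem 2 for complete graphs.** Cauchy–Schwarz gives, for every function $g$,

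$$|\Delta g|^2\le2\operatorname{Deg}\cdot\Gamma(g).\tag{2}$$

By (b) and (H3), $\Gamma(P_s\eta_k)\le e^{-2Ks}/k$. Integrating the heat equation, as in [LMP], we obtain

$$|P_t\eta_k(x)-\eta_k(x)|\le\int_0^t|\Delta P_s\eta_k(x)|\,ds\le\sqrt{\frac{2\operatorname{Deg}(x)}k}\int_0^te^{-Ks}\,ds.$$

Since $\eta_1\le\eta_k\le1$, we may let $k\to\infty$ by (H3). This gives $P_t\mathbf 1(x)=1$. ∎

This completes the proof of Theorems 1.1, 1.2 and 4.1 of [HL].

## 4. Stochastic completeness without completeness

Theorem 2 in full follows from Theorem 1 and the next proposition, which needs no assumption on $m$.

**Proposition 4.** *Every graph that satisfies (c) is stochastically complete.*

To apply (c) at a vertex $x$, we do not need cutoffs $\psi$ with $\Gamma(\psi)$ uniformly small. It is enough that $P_t\Gamma(\psi)(x)$ is small, and such cutoffs can be built from the heat kernel itself.

We use two more standard facts [KL, KLW]. On a connected graph, $p_t>0$ for $t>0$. Also, since $Q$ is a Dirichlet form, $\min(g,1)\in D(Q)$ whenever $g\in D(Q)$.

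*Proof.* Fix $t>0$ and $x\in V$, and put

$$p=p_t(x,\cdot)=\frac{P_t\mathbf 1_{\{x\}}}{m(x)}\in D(L),\qquad\varphi_k=\min(kp,1)\in D(Q).$$

Since $p>0$, the functions $\varphi_k$ increase to $\mathbf 1$.

*Step 1: a uniform bound.* For $a\ge b>0$ we have $\min(kb,1)\ge\frac ba\min(ka,1)$, and therefore

$$0\le a\bigl(\min(ka,1)-\min(kb,1)\bigr)\le(a-b)\min(ka,1)\le a-b.$$

Take $a$ and $b$ to be the larger and the smaller of $p(y)$ and $p(z)$. It follows that

$$p(y)\bigl(\varphi_k(z)-\varphi_k(y)\bigr)^2\le\bigl(p(z)-p(y)\bigr)\bigl(\varphi_k(z)-\varphi_k(y)\bigr).$$

Multiplying by $\mu_{yz}/2$ and summing over $y$ and $z$ gives

$$P_t\Gamma(\varphi_k)(x)\le Q(p,\varphi_k)=-\langle Lp,\varphi_k\rangle=-\Delta P_t\varphi_k(x)\le\operatorname{Deg}(x).\tag{3}$$

The second equality holds because $LP_t$ is bounded and self-adjoint. The last inequality holds because $0\le P_t\varphi_k\le1$.

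*Step 2: convex combinations.* This step is a standard device in the theory of Dirichlet forms. Let $H$ be the $\ell^2$ space of oriented edges $(y,z)$ with weights $\frac12p(y)\mu_{yz}$. For $\nabla g(y,z)=g(z)-g(y)$ we have

$$\|\nabla g\|_H^2=P_t\Gamma(g)(x).$$

By (3), the sequence $\nabla\varphi_k$ is bounded in $H$. It tends to $0$ on every edge, so it tends to $0$ weakly in $H$.

By Mazur's lemma, the weak limit of a sequence lies in the norm closure of the convex hull of each of its tails. Hence there are finite convex combinations $\psi_k$ of $\{\varphi_j:j\ge k\}$ with $P_t\Gamma(\psi_k)(x)\to0$. They satisfy $\psi_k\in D(Q)$ and $\varphi_k\le\psi_k\le1$. By (H3), local finiteness and (c),

$$\Gamma(P_t\mathbf 1)(x)=\lim_k\Gamma(P_t\psi_k)(x)\le e^{-2Kt}\lim_kP_t\Gamma(\psi_k)(x)=0.$$

*Step 3: conclusion.* Since $t$ and $x$ were arbitrary, (2) gives $\Delta P_s\mathbf 1=0$ for all $s>0$. For finite $U\subset V$, (H1) gives

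$$P_t\mathbf 1_U(x)-\mathbf 1_U(x)=\int_0^t\Delta P_s\mathbf 1_U(x)\,ds.$$

The integrand is bounded in absolute value by $\operatorname{Deg}(x)$. It tends to $\Delta P_s\mathbf 1(x)=0$ as $U\uparrow V$. By dominated convergence, $P_t\mathbf 1(x)=1$. ∎

## 5. Two consequences

**Corollary 5.** *Suppose that $\inf m>0$ and that $\mathrm{CD}(K,\infty)$ holds.*

1. *The graph is complete.*
2. *If $K>0$, then $V$ is finite.*

Keller and Münch [KM, Section 6] proved part 2 for stochastically complete graphs with $m\equiv1$ and $\mu_{xy}\in\{0,1\}$. They left open whether stochastic completeness is needed. The hypothesis $\inf m>0$ cannot be dropped from part 2, because [HM] constructs infinite weighted graphs with a positive lower curvature bound. Our proof combines Theorem 2 with arguments adapted from [KM, Section 6].

*Proof.* Put $c(t)=2\int_0^te^{2Ks}\,ds$, so that $c'=2+2Kc$. For finite $U\subset V$ let

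$$u_t=P_t\mathbf 1_U,\qquad w_t=c(t)\Gamma(u_t)+u_t^2-u_t.$$

Then $w_0=0$, and $t\mapsto w_t$ is continuous in $c_0$, as in Section 3. Since $\Delta(u^2)=2u\Delta u+2\Gamma(u)$,

$$\Delta w_t-\partial_tw_t=2c(t)\bigl(\Gamma_2(u_t)-K\Gamma(u_t)\bigr)\ge0.$$

Lemma 3 gives $w_t\le0$, which is the usual reverse Poincaré inequality. In particular,

$$\Gamma(P_t\mathbf 1_U)\le1/c(t)\qquad(t>0).\tag{4}$$

*Part 1.* Let $S\subset V$ be finite. By Theorem 2 there is a finite $U$ with $P_1\mathbf 1_U\ge2/3$ on $S$. The function

$$\chi=\min\bigl\{1,(3P_1\mathbf 1_U-1)_+\bigr\}$$

takes values in $[0,1]$ and equals $1$ on $S$. It is finitely supported because $P_1\mathbf 1_U\in c_0$. By (4), $\Gamma(\chi)\le C:=9/c(1)$, a constant independent of $S$.

Choose such functions $\chi_1\ne0,\chi_2,\dots$ successively, with $\chi_{j+1}=1$ at all vertices within two steps of the support of $\chi_j$. Then $\chi_j\uparrow\mathbf 1$, and at each vertex at most one $\Gamma(\chi_j)$ is nonzero. The averages $A_N=\frac1N\sum_{j=1}^N\chi_j$ are therefore finitely supported, increase to $\mathbf 1$, and satisfy $\Gamma(A_N)\le C/N^2$. Take $\eta_k=A_{Mk}$ for an integer $M\ge\sqrt C$.

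*Part 2.* Suppose that $V$ is infinite. An element of $\ker L$ has zero energy, so it is constant. It also lies in $c_0$, so it is zero. By the spectral theorem, $P_t\mathbf 1_U\to0$ as $t\to\infty$. Hence (2) and (4) give, for $T>0$,

$$P_T\mathbf 1_U(x)\le\int_T^\infty|\Delta P_s\mathbf 1_U(x)|\,ds\le\int_T^\infty\sqrt{\frac{2\operatorname{Deg}(x)}{c(s)}}\,ds.$$

Since $K>0$, the function $c$ grows exponentially. So the right side is less than $1$ for some $T$ independent of $U$. Letting $U\uparrow V$ gives $P_T\mathbf 1(x)<1$, which contradicts Theorem 2. ∎

## References

Numbered statements and sections refer to the arXiv versions.

[BE] D. Bakry and M. Émery, *Diffusions hypercontractives*, Séminaire de Probabilités XIX, Lecture Notes in Math. 1123, Springer, 1985, 177–206.

[D] J. Dodziuk, *Elliptic operators on infinite graphs*, in: Analysis, Geometry and Topology of Elliptic Operators, World Scientific, 2006, 353–368.

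[GL] C. Gong and Y. Lin, *Equivalent properties for CD inequalities on graphs with unbounded Laplacians*, arXiv:1512.02471.

[HL] B. Hua and Y. Lin, *Stochastic completeness for graphs with curvature dimension conditions*, Adv. Math. 306 (2017), 279–302; arXiv:1504.00080.

[HM] B. Hua and F. Münch, *Ricci curvature on birth-death processes*, arXiv:1712.01494.

[KL] M. Keller and D. Lenz, *Dirichlet forms and stochastic completeness of graphs and subgraphs*, J. Reine Angew. Math. 666 (2012), 189–223.

[KLW] M. Keller, D. Lenz and R. K. Wojciechowski, *Graphs and Discrete Dirichlet Spaces*, Grundlehren Math. Wiss. 358, Springer, 2021.

[KM] M. Keller and F. Münch, *Gradient estimates, Bakry-Emery Ricci curvature and ellipticity for unbounded graph Laplacians*, arXiv:1807.10181.

[LL] Y. Lin and Shuang Liu, *Equivalent properties of CD inequality on graph*, arXiv:1512.02677.

[LMP] Shiping Liu, F. Münch and N. Peyerimhoff, *Bakry-Émery curvature and diameter bounds on graphs*, arXiv:1608.07778.

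[LP] Shiping Liu and N. Peyerimhoff, *Eigenvalue ratios of non-negatively curved graphs*, Combin. Probab. Comput. 27 (2018), 829–850.

[M] F. Münch, *Li-Yau inequality under CD(0,n) on graphs*, arXiv:1909.10242.
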